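\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\integers}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{D}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Free symmetric algebras for arbitrary Lie algebras]{A short proof
of the existence of free symmetric algebras in the division ring of a Lie
algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 16K40, 16S30, 16W10; Secondary 16S10, 16W60}

\keywords{Division rings with involution, free algebras, free group
algebras, enveloping algebras, valuations}


\begin{abstract}
Let $L$ be a noncommutative Lie algebra in characteristic zero and let
$\D(L)$ be the Cohn--Lichtman division ring of its enveloping algebra
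$U(L)$. Ferreira, Gon\c calves and S\'anchez exhibited two elements of
$\D(L)$, symmetric under the principal involution, and proved that they
generate a free algebra when $U(L)$ is an Ore domain or $L$ satisfies a
generalized nilpotence condition.

We give one short argument that covers both cases and needs neither
hypothesis. It shows that the same elements generate, with their
inverses, a free group algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Makar-Limanov found a free algebra of rank two in the division ring of
fractions of the Weyl algebra \cite{ML83}, and conjectured that there is
one in every division ring that is finitely generated and infinite
dimensional over its center \cite{ML84}. When a division ring with such a
subalgebra carries an involution $*$, one may ask for free generators
that are \emph{symmetric}, that is, fixed by $*$.

Let $L$ be a Lie algebra over a field $k$ of characteristic zero. Cohn
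\cite{Cohn61} embedded its enveloping algebra $U(L)$ in a division ring,
and Lichtman \cite{Li95} simplified the construction. The resulting
division ring generated by $U(L)$ is denoted by $\D(L)$. Cimpri\v{c}
\cite{Cim} extended the \emph{principal involution} $x\mapsto -x$ from $L$
to $\D(L)$. For noncommutative $L$, Lichtman \cite{Li99} found free
algebras in $\D(L)$, and Ferreira, Gon\c calves and S\'anchez \cite{FGS}
took up the search for symmetric generators. Given $u,v\in L$, they put
$w=[v,u]$, $V=\frac12 w(uv+vu)w$ and
\begin{equation}\label{eq:ST}
\begin{split}
S&=(V-\tfrac13w^3)(V+\tfrac13w^3)^{-1}
   +(V-\tfrac13w^3)^{-1}(V+\tfrac13w^3),\\
T&=(w+v^2)^{-1}(w-v^2)\,S\,(w+v^2)(w-v^2)^{-1}.
\end{split}
\end{equation}
Their main result \cite[Theorems~3.3 and~4.2]{FGS} is that $S$ and $T$ are
symmetric and freely generate a free algebra in two situations. In the
first, the Lie algebra generated by $u,v$ maps onto the Heisenberg Lie
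algebra $H$, with $u,v$ going to the standard generators. In the second,
that Lie algebra has dimension at least three and $U(L)$ is an Ore domain.
Dimension two is handled with another pair of elements.

Their proof starts from a theorem of Cauchon \cite{Cau}, which supplies a
free pair in the Weyl division ring. The pair is lifted three times: to
$\D(H)$ by localization, to the first situation by iterated
pseudo-differential series, and from there to the second by a filtration
method of Lichtman \cite{Li99}. S\'anchez \cite{San} refined this strategy
to obtain free group algebras and to treat other involutions, again for
$L$ residually nilpotent or $U(L)$ an Ore domain.

Our purpose is to give a direct proof, with a single lifting and without
quoting any freeness theorem. It assumes only that $u$, $v$ and $[v,u]$
are linearly independent (Theorem~\ref{theo:main}). As a consequence,
$\D(L)$ contains a free group algebra on two symmetric elements for
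\emph{every} noncommutative $L$, so the possible counterexamples discussed
in \cite[Section~5]{FGS} do not exist.

\medskip

Section~\ref{sec:prelim} records the two known properties of $\D(L)$ that
we use.

In Section~\ref{sec:shift}, we prove a variant of Cauchon's theorem that
holds in algebras which need not be division rings. The method, an
induction on words with a count of poles, is due to Makar-Limanov
\cite{ML83}. We follow the version without power series given by Bell and
Rogalski \cite[Section~2]{BR}; see also \cite[Section~2]{FFG}.

Section~\ref{sec:general} contains the lifting. Discarding terms of lower
weight is Lichtman's idea \cite{Li99}, and $S$ and $T$ were designed in
\cite{FGS} to have weight zero. We make two changes. First, we give weight
$1$ to $u,v$ and weight $2$ to all the other elements of a basis of $L$,
so that $w$ is at once central modulo lower weight. Second, we obtain
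inverses by taking a closure inside $\D(L)$, so that no Ore condition is
needed.

Section~\ref{sec:comments} compares the statements with those of
\cite{FGS} and \cite{San}.

\medskip

Throughout, $k$ is a field of characteristic zero, and algebras other than
Lie algebras are associative $k$-algebras with $1$. Let $F$ be the free
group on $\{X,Y\}$. Two units $a,b$ of an algebra $A$ \emph{generate a
free group algebra} if the homomorphism $k[F]\to A$ given by $X\mapsto a$,
$Y\mapsto b$ is injective. In that case the subalgebra generated by $a$
and $b$ is the free $k$-algebra on $\{a,b\}$.


\section{Preliminaries}\label{sec:prelim}

Let $L$ be a Lie $k$-algebra. For $0\neq a\in U(L)$, let $\deg a$ be the
least $n$ such that $a$ is a linear combination of products of at most $n$
elements of $L$. Thus $-\deg$ is the standard valuation. By the
Poincar\'e--Birkhoff--Witt (PBW) Theorem, the associated graded algebra
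$\gr U(L)$ is the commutative polynomial algebra on the leading forms of
any basis of $L$.

The following is all that we need to know about $\D(L)$. For (1), see
\cite{Cohn61}, \cite{Li95} or \cite[Section~2.6]{Cohn95}; for (2), see
\cite[Proposition~5]{Cim}.

\begin{prop}\label{prop:known}
The division $k$-algebra $\D(L)\supseteq U(L)$ has these properties.
\begin{enumerate}[\rm(1)]
\item The degree extends to a map
$\deg\colon\D(L)\to\integers\cup\{-\infty\}$, equal to $-\infty$ exactly
at $0$, such that
\[
\deg(ab)=\deg a+\deg b,\qquad \deg(a+b)\leq\max\{\deg a,\deg b\}.
\]
\item There is a $k$-linear involution $*$ on $\D(L)$ with $x^*=-x$ for
all $x\in L$. \qed
\end{enumerate}
\end{prop}

When $U(L)$ is an Ore domain, $\D(L)$ is its division ring of fractions,
and $\deg(a^{-1}b)=\deg b-\deg a$.

We give $\D(L)$ the valuation topology, in which $a_n\to a$ means that
$\deg(a-a_n)\to-\infty$. Addition and multiplication are continuous.

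\begin{lem}\label{lem:units}
Let $R$ be a closed subalgebra of $\D(L)$ and let $a$ be a unit of $R$.
\begin{enumerate}[\rm(1)]
\item If $b\in R$ and $\deg b<\deg a$, then $a+b$ is a unit of $R$.
\item If $\deg a>0$, then $a$ is transcendental over $k$ and $R$ contains
the field $k(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $r=-a^{-1}b\in R$ has negative degree. Hence $(1-r)^{-1}$ is
the limit of $1+r+\dots+r^n$ and lies in $R$. As $a+b=a(1-r)$, this gives
(1). For (2), apply (1) to the leading term of a nonzero polynomial in $a$
and the sum of its other terms.
\end{proof}


\section{A technical result and the two-dimensional case}\label{sec:shift}

Let $K=k(t)$ be the field of rational functions, let $d$ be a nonzero
integer, and let $\sigma$ be the $k$-automorphism of $K$ with
$\sigma(t)=t+d$. Its fixed field is $k$, since no nonempty finite set of
zeros or poles is stable under translation by $d$. Set
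\begin{equation}\label{eq:f}
f=f(t)=\frac{t-\frac13}{t+\frac13}+\frac{t+\frac13}{t-\frac13}
=2\,\frac{9t^2+1}{9t^2-1}.
\end{equation}

\begin{lem}\label{lem:poles}
A nontrivial $k$-linear combination $g$ of the powers $f^i$,
$i\in\integers\setminus\{0\}$, is not of the form $h+\sigma(h)$ with
$h\in K$.
\end{lem}

\begin{proof}
We take poles in an algebraic closure of $k$. If a positive power of $f$
occurs in $g$, then $\frac13$ is a pole of $g$; otherwise
$\frac13\sqrt{-1}$ is. Call this pole $\alpha$. All poles of $g$ lie among
$\pm\frac13$ and $\pm\frac13\sqrt{-1}$, so $\alpha$ is the only one in
$\alpha+d\integers$.

Suppose that $g=h+\sigma(h)$. Then $h$ has a pole $\alpha+jd$ for some
integer $j$. If $m$ and $n$ are the least and the greatest such $j$, then
both $\alpha+(m-1)d$ and $\alpha+nd$ are poles of $h(t)+h(t+d)$, a
contradiction.
\end{proof}

\begin{prop}\label{prop:free}
Let $A$ be an algebra containing $K$ as a subalgebra. Suppose that
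$q\in A$ satisfies $qt=(t+d)q$ and that $q$, $1+q$ and $1-q$ are units.
Put $c=(1-q)(1+q)^{-1}$. Then $f$ and $cfc^{-1}$ generate a free group
algebra.
\end{prop}

\begin{proof}
We regard $A$ as a left $K$-vector space, and note that $qa=\sigma(a)q$
for all $a\in K$. Put $\epsilon_n=(-1)^n$. For each finite sequence $I$ of
nonzero integers, define $e_I\in A$ by recursion on the length $n=|I|$:
\[
e_\emptyset=c,\qquad
e_I=c^{\epsilon_n}f^ie_J\quad\text{if } I=(i,J).
\]
Let $M_{-1}=\sum_{j\geq0}Kq^j$, and let $M_n=M_{n-1}+\sum_{|I|=n}Ke_I$ for
$n\geq0$. We have
\begin{equation}\label{eq:rec}
(1+q)e_\emptyset=1-q,\qquad
(1+\epsilon_nq)e_I=(1-\epsilon_nq)f^ie_J .
\end{equation}
It follows by induction on $n$ that $qM_n\subseteq M_n$ and
\begin{equation}\label{eq:eigen}
qe_I\equiv-\epsilon_ne_I\pmod{M_{n-1}}\qquad\text{for } |I|=n.
\end{equation}

\emph{We claim that, for each $n\geq0$, the $e_I$ with $|I|=n$ are
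$K$-linearly independent modulo $M_{n-1}$.}

Let $n=0$. The powers $q^j$ are $K$-linearly independent, being
eigenvectors of right multiplication by $t$ with distinct eigenvalues
$t+jd$. If $c=\sum a_jq^j$ with $a_j\in K$, then $c(1+q)=1-q$ would make
$1+Z$ a divisor of $1-Z$ in the commutative polynomial ring $K[Z]$. So
$c\notin M_{-1}$.

Let $n\geq1$, and assume the claim for $n-1$. Suppose that there is a
nontrivial relation $\sum_{|I|=n}a_Ie_I\in M_{n-1}$ over $K$. Choose one
with as few nonzero coefficients as possible, one of them equal to $1$.
Multiplying on the left by $-\epsilon_nq$ and using \eqref{eq:eigen}, we
get $\sum\sigma(a_I)e_I\in M_{n-1}$. The difference of the two relations
is shorter, hence trivial. Thus every $a_I$ lies in $k$.

With $J$ running over the sequences of length $n-1$, write
\[
\sum_I a_Ie_I\equiv\sum_J b_Je_J\pmod{M_{n-2}},\qquad b_J\in K,
\]
and put $g_J=\sum_i a_{(i,J)}f^i$. Left multiplication by $1+\epsilon_nq$
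and \eqref{eq:rec} give
\[
\sum_J(1-\epsilon_nq)g_Je_J\equiv\sum_J(1+\epsilon_nq)b_Je_J
\pmod{M_{n-2}}.
\]
By \eqref{eq:eigen}, $\epsilon_nq\,ae_J\equiv\sigma(a)e_J\pmod{M_{n-2}}$
for $a\in K$. The claim for $n-1$ therefore yields
$g_J-\sigma(g_J)=b_J+\sigma(b_J)$ for every $J$. Equivalently,
$g_J=h_J+\sigma(h_J)$ with $h_J=\frac12(g_J+b_J)$. By
Lemma~\ref{lem:poles}, all the $a_I$ vanish. This contradiction proves the
claim.

It follows that the elements $f^je_I$, for all $j\in\integers$ and all
$I$, are $k$-linearly independent. Now take finitely many distinct
elements of $F$. We must show that their images under $X\mapsto f$,
$Y\mapsto cfc^{-1}$ are $k$-linearly independent. After multiplying them
all on the right by one large power of $X$, we may assume that each has
the form $X^jY^{i_1}X^{i_2}\dotsm Y^{i_{n-1}}X^{i_n}$, with $n\geq0$ even
and $i_1,\dots,i_n$ nonzero. The image of this element is
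$f^je_{(i_1,\dots,i_n)}c^{-1}$, and the result follows.
\end{proof}

The first application gives the pair of \cite[Proposition~4.4]{FGS}.

\begin{coro}\label{coro:two}
Let $L$ be a Lie $k$-algebra and let $x,y\in L$ satisfy $[x,y]=y\neq0$.
Put $c=(1-y)(1+y)^{-1}$. Then the elements $f(x)$ and $cf(x)c^{-1}$ of
$\D(L)$ are symmetric and generate a free group algebra.
\end{coro}

\begin{proof}
Since $yx=(x-1)y$, Proposition~\ref{prop:free} applies with $t=x$, $q=y$
and $d=-1$. Symmetry follows from $f(x)^*=f(-x)=f(x)$ and $c^*=c^{-1}$.
\end{proof}


\section{The case of an arbitrary Lie algebra}\label{sec:general}

In this section, we construct a subalgebra of $\D(L)$ with a quotient in
which $S$ and $T$ become the pair of Proposition~\ref{prop:free}.

\medskip

Let $L$ be a Lie $k$-algebra and let $u,v\in L$ be such that $u$, $v$ and
$w=[v,u]$ are linearly independent. Extend them to a totally ordered basis
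$\mathcal B$ of $L$. Set $\omega(u)=\omega(v)=1$, and $\omega(x)=2$ for
every other $x\in\mathcal B$.

A \emph{word} is an expression $x_1^{n_1}\dotsm x_r^{n_r}$ with $r\geq0$,
$x_i\in\mathcal B$ and $n_i\in\integers\setminus\{0\}$. It is
\emph{standard} if $x_1<\dots<x_r$, and its \emph{weight} is
$\sum n_i\omega(x_i)$. It represents an element of $\D(L)$ of degree
$\sum n_i$. Let $W_n\subseteq\D(L)$ be the $k$-span of the words of weight
at most $n$. Then $W_mW_n\subseteq W_{m+n}$ and $L\subseteq W_2$. Taking
closures in $\D(L)$, define
\[
R=\overline{W_0},\qquad N=\overline{W_{-1}}.
\]
By continuity, $R$ is a closed subalgebra of $\D(L)$ and $N$ is an ideal
of $R$. Every word of weight $0$ is a unit of $R$, because its inverse is
another such word.

\begin{lem}\label{lem:proper}
The ideal $N$ does not contain $1$.
\end{lem}

\begin{proof}
For $x,y\in\mathcal B$, the bracket $[x,y]$ is a linear combination of
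elements of $\mathcal B$. These have degree $1$ and weight at most
$2\leq\omega(x)+\omega(y)$. Moreover,
\[
[x^{-1},y]=-x^{-1}[x,y]x^{-1},\qquad
[x^{-1},y^{-1}]=x^{-1}y^{-1}[x,y]y^{-1}x^{-1}.
\]
So interchanging two adjacent letters $x^{\pm1}$, $y^{\pm1}$ changes a
word by a linear combination of words of smaller degree and no greater
weight. By sorting its letters, we can thus write any word as a standard
word of the same weight plus such a combination. Repeat this on the error
terms, whose degrees drop at each round. We find that every word of
negative weight lies in $\overline P$, where $P$ is the span of the
standard words of negative weight. Hence $N=\overline P$.

In $\gr\D(L)$, the leading forms of the elements of $\mathcal B$ are
units. By the PBW Theorem they commute and are algebraically independent,
so their Laurent monomials are linearly independent over $k$. These
monomials are the leading forms of the standard words. Therefore the
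degree of a linear combination of distinct standard words is the largest
degree of a word that occurs in it. For $p\in P$, the empty word occurs in
$1-p$ with coefficient $1$, and so $\deg(1-p)\geq0$. Thus
$1\notin\overline P$.
\end{proof}

\begin{theo}\label{theo:main}
Let $L$ be a Lie algebra over a field $k$ of characteristic zero. Let
$u,v\in L$ be such that $u$, $v$ and $w=[v,u]$ are linearly independent,
and let $S,T\in\D(L)$ be given by \eqref{eq:ST}. Then:
\begin{enumerate}[\rm(1)]
\item $S$ and $T$ generate a free group algebra. In particular, they are
free generators of a free $k$-subalgebra of $\D(L)$.
\item $S^*=S$ and $T^*=T$ for the principal involution.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Since $V=wuvw+\frac12w^3$, each of the elements
\begin{align*}
t&=Vw^{-3}=wuvw^{-2}+\tfrac12, & q&=v^2w^{-1},\\
t'&=w^{-3}V=w^{-2}uvw+\tfrac12, & q'&=w^{-1}v^2
\end{align*}
is the sum of a word of weight $0$ and degree $1$ and a scalar. By
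Lemma~\ref{lem:units}, they are transcendental over $k$, and $R$ contains
the fields $k(t)$, $k(t')$, $k(q)$ and $k(q')$. The inverses in
\eqref{eq:ST} therefore exist in $\D(L)$, and cancelling powers of $w$
gives
\begin{equation}\label{eq:STnew}
\begin{split}
S&=(t-\tfrac13)(t+\tfrac13)^{-1}+(t'-\tfrac13)^{-1}(t'+\tfrac13),\\
T&=(1+q')^{-1}(1-q')\,S\,(1+q)(1-q)^{-1}.
\end{split}
\end{equation}
Hence $S,T\in R$. The element
$S-2=\frac23(t'-\frac13)^{-1}-\frac23(t+\frac13)^{-1}$ has negative
degree, so $S$ is a unit of $R$ by Lemma~\ref{lem:units}(1), and then so
is $T$.

We now compute modulo $N$. Let $x\in\{u,v\}$. The words $wx$ and $w^{-1}x$
have weights $3$ and $-1$, whereas
\[
[w,x]\in L\subseteq W_2,\qquad
[w^{-1},x]=-w^{-1}[w,x]w^{-1}\in W_{-2}.
\]
So, in a word of weight $0$ in the letters $u,v,w^{\pm1}$, we may move the
letters $w^{\pm1}$ at will without changing its class modulo $N$. This
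gives $t\equiv t'\equiv uvw^{-1}+\frac12$, $q\equiv q'$ and
\[
qt-tq\equiv[v^2,u]\,vw^{-2}=(vw+wv)\,vw^{-2}\equiv2q .
\]

By Lemma~\ref{lem:proper}, the algebra $A=R/N$ is nonzero, so the field
$k(t)$ embeds in it. In $A$, we have $qt=(t+2)q$, and $q$ and $1\pm q$ are
units. By \eqref{eq:f} and \eqref{eq:STnew}, the images of $S$ and $T$ in
$A$ are $f$ and $cfc^{-1}$, where $c=(1-q)(1+q)^{-1}$. Consider the
homomorphism $k[F]\to R$ with $X\mapsto S$ and $Y\mapsto T$. Its composite
with $R\to A$ is injective by Proposition~\ref{prop:free}, so it is itself
injective.

(2) This is the same computation as in \cite{FGS}. From $V^*=V$ and
$w^*=-w$, we see that $*$ interchanges $V-\frac13w^3$ and $V+\frac13w^3$.
Hence it interchanges the two summands of $S$. Also,
$C=(w+v^2)^{-1}(w-v^2)$ satisfies $C^*=(w+v^2)(w-v^2)^{-1}$, so $T=CSC^*$
is symmetric.
\end{proof}

\begin{coro}\label{coro:all}
For every noncommutative Lie algebra $L$ over a field of characteristic
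zero, $\D(L)$ contains two elements that are symmetric under the principal
involution and generate a free group algebra.
\end{coro}

\begin{proof}
Choose $u,v\in L$ with $[v,u]\neq0$. If $[v,u]\notin ku+kv$, apply
Theorem~\ref{theo:main}. Otherwise $ku+kv$ is a noncommutative Lie algebra
of dimension two. It has a basis $x,y$ with $[x,y]=y$, and
Corollary~\ref{coro:two} applies.
\end{proof}


\section{Further comments}\label{sec:comments}

The elements $u$, $v$ and $[v,u]$ are linearly independent exactly when
the Lie algebra generated by $u$ and $v$ has dimension at least three.
This is assumed in \cite[Theorem~4.2]{FGS}, and it holds in
\cite[Theorems~2.6 and~3.3]{FGS} because $H$ has dimension three. So
Theorem~\ref{theo:main} contains these three results, with the same
generators.

It also contains \cite[Corollary~3.5]{FGS}, where $[v,u]\neq0$ and $L$ has
a central series, as happens when $L$ is residually nilpotent. Indeed, for
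each nonzero $y\in L$, a central series has a term that contains $[L,y]$
but not $y$. Then $[x,y]=y$ is impossible, and $L$ has no noncommutative
subalgebra of dimension two.

Corollary~\ref{coro:all} removes the Ore and residual nilpotence
hypotheses from \cite[Theorem~1.1]{San}. We have not considered
involutions of $L$ other than the principal one, which are treated in
\cite[Theorem~1.2]{San}.


\end{document}
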